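\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Md}{\widetilde{M}}

\title{The exact price of reversing Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Las Vegas algorithm whose running time $T$ has an unknown distribution.
Zamir showed that restarts reduce its expected running time to $O(e^{\E[\ln T]})$, and Scaman extended this to $O(\E[T^p]^{1/p})$ for all $p>-1$.
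We find the exact form of these bounds.
For $-1<p\le 0$, a one-line restart rule takes expected time at most $\Gamma(1+p)^{-1/p}\,\E[T^p]^{1/p}$, which at $p=0$ reads $e^{\gamma}e^{\E[\ln T]}$.
The constant is optimal even if the distribution is known.
For $0<p\le1$, the corresponding constant can be attained without knowing the distribution if and only if $1/p$ is an integer.
At $p=-1$ we obtain the optimal bound $(1+o(1))\,h\ln h$, where $h$ is the harmonic mean of $T$.
This strengthens the theorem of Luby, Sinclair and Zuckerman and determines its leading constant.
Finally, we characterize the concave functions for which Jensen's inequality can be reversed algorithmically, closing the gap between Scaman's necessary and sufficient conditions.
\end{abstract}

\section{Introduction}

Suppose that a Las Vegas algorithm $\A$ halts after a random number $T$ of steps, and that $\E[T\mid X]=e^X$ for some random variable $X$.
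Rare large values of $X$ can make $\E[T]$ far larger than $e^{\E[X]}$.
Zamir~\cite{Zam23} proved that restarting $\A$ at suitable times nevertheless completes a run in expected time $O(e^{\E[X]})$, with no knowledge of $X$.
We show that the following rule suffices: \emph{after the $n$-th step overall, restart with probability $\frac1{n+1}$.}
Its expected running time is at most $e^{\gamma}e^{\E[X]}$, where $\gamma$ is Euler's constant and $e^\gamma=1.781\ldots$, and no strategy guarantees a smaller constant.
The rule belongs to a family that gives optimal bounds in terms of much smaller means of $T$, and for all moments of order at least one.

A \emph{strategy} executes independent runs of $\A$ until one of them halts.
Its running time $R$ is the total number of steps of $\A$ it executes.
It is a \emph{restart strategy} if it never resumes a run that it has left, and it is \emph{oblivious} if it does not depend on the distribution of $T$.
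We write
\[
M_p(T):=\E[T^p]^{1/p},\qquad M_0(T):=e^{\E[\ln T]},\qquad
c_p:=\Gamma(1+p)^{-1/p}\quad(p>-1),\qquad c_0:=e^{\gamma}.
\]
The power mean $M_p(T)$ is nondecreasing in $p$. For $p<0$ it is finite as soon as $\A$ halts with positive probability.

\begin{theorem}\label{thm:main}
Let $-1<p\le0$ and $q\ge1$.
There is an oblivious restart strategy such that, for every $\A$,
\[
M_q(R)\le \frac{c_p}{c_q}\,M_p(T).
\]
For $q=1$ this reads $\E[R]\le c_pM_p(T)$.
The constant $c_p/c_q$ cannot be lowered, even by strategies that know the distribution of $T$ and may resume runs.
\end{theorem}

If $\E[T\mid X]=e^X$, then $M_p(T)\le M_p(e^X)$ by the conditional Jensen inequality.
The strategies for $q=1$ thus satisfy
\[
\E[R]\le e^{\gamma}e^{\E[X]}\quad(p=0),\qquad\qquad \E[R]\le c_p\,\E\big[e^{pX}\big]^{1/p}\quad(-1<p<0),
\]
and the choice $X=\ln T$ shows that these constants are optimal as well.
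For instance, $p=-\frac12$ gives $\E[R]\le\pi/\E[e^{-X/2}]^2$.
Theorem~\ref{thm:main} comes from an identity that holds for every distribution (Lemma~\ref{lem:identity}).

The constant $c_p$ tends to infinity as $p\to-1$, and our second result describes this endpoint.
Let $h:=M_{-1}(T)$ be the harmonic mean of $T$, and let
\[
\ell:=\inf_{t\ge1}\frac{\E[\min(T,t)]}{\Pr(T\le t)}.
\]
Luby, Sinclair and Zuckerman~\cite{LSZ93} showed that $\ell$ is the optimal expected time of a restart strategy that knows the distribution.

\begin{theorem}\label{thm:harmonic}
There is an oblivious restart strategy with $\E[R]\le(1+o(1))\,h\ln h$ as $h\to\infty$, and with $\E[R]\le(1+o(1))\,\ell\ln\ell$ as $\ell\to\infty$.
The leading constant $1$ is optimal in the first bound among all strategies, and in the second among all oblivious strategies.
\end{theorem}

For $-1\le p\le0$, then, knowing the distribution does not improve the worst-case constant in terms of $M_p(T)$.
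For positive $p$ the answer depends on the arithmetic of $p$.

\begin{theorem}\label{thm:positive}
Let $0<p\le1$, and allow strategies to resume runs.
If the distribution of $T$ is known, the best constant $C$ in the bound $\E[R]\le C\cdot M_p(T)$ is $c_p$.
If $1/p$ is an integer, an oblivious strategy attains $c_p$.
Otherwise there is $\varepsilon_p>0$ such that every oblivious strategy has $C\ge(1+\varepsilon_p)c_p$.
\end{theorem}

Lastly we replace powers by arbitrary concave functions.
Call $\phi:[1,\infty)\to\mathbb{R}$ \emph{admissible} if it is continuous, strictly increasing and concave, and let $M_\phi(T):=\phi^{-1}(\E[\phi(T)])$.
Let $G_L$ be a geometric random variable on $\{1,2,\ldots\}$ with mean $L$.
We denote by $L_\phi(T)$ the value of $L$ for which $\E[\phi(G_L)]=\E[\phi(T)]$.

\begin{theorem}\label{thm:concave}
For every admissible $\phi$ there is an oblivious restart strategy with $\E[R]\le24\,L_\phi(T)$.
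No bound that depends only on $\E[\phi(T)]$ can be smaller than $L_\phi(T)$.
Moreover, the following are equivalent, where the implied constants depend only on $\phi$.
\begin{enumerate}
\item[(a)] Some oblivious restart strategy has $\E[R]=O(M_\phi(T))$ for all $T$.
\item[(b)] For every $T$, some strategy has $\E[R]=O(M_\phi(T))$.
\item[(c)] The increments $d_k:=\phi(k+1)-\phi(k)$ satisfy $\sum_{k=1}^n k\,d_k=O(n^2d_n)$.
\item[(d)] There is $p\in(-1,0)$ such that $M_p(T)=O(M_\phi(T))$ for all $T$.
\end{enumerate}
\end{theorem}

By (d), every bound of the form $O(M_\phi(T))$ that can be achieved at all is achieved by one of the strategies of Theorem~\ref{thm:main}.

Restart strategies go back to Alt, Guibas, Mehlhorn, Karp and Wigderson~\cite{AGM96}, who studied tail probabilities.
Luby, Sinclair and Zuckerman~\cite{LSZ93} gave an oblivious strategy with expected time at most $192\,\ell(\log\ell+5)$, and a lower bound of $\frac18\ell\log\ell$.
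Orseau, Lelis, Lattimore and Weber~\cite{OLLW18} reduced the constant in the upper bound.
Ashur and Har-Peled~\cite{AH25} proposed drawing each threshold $t$ with probability proportional to $t^{-2}$. Our strategy for Theorem~\ref{thm:harmonic} is a capped variant of theirs.

The strongest improvement of Zamir's theorem that we know of is due to Scaman~\cite{Sca23}.
With $Q(u)$ denoting the $u$-quantile of $T$, he gave an oblivious strategy with expected time
\begin{equation}\label{eq:scaman}
O\Big(\inf_{0<u\le1}\frac{Q(u)}{u}\,\psi\big(\log Q(u),\log\tfrac1u\big)\Big),\qquad
\psi(a,b)=1+\min\{a+b,\ a\log^2a,\ b\log^2b\}.
\end{equation}
For twice differentiable $\phi$, he showed that $O(M_\phi(T))$ is achievable if $\liminf_{t\to\infty}t\phi''(t)/\phi'(t)>-2$, and is not if the $\limsup$ is below $-2$.
In particular, the order of magnitude $O(M_p(T))$ of the expected time, for each fixed $p>-1$, is his.
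He also proved that $h\le\ell\le e^2h(1+\ln h)$, which concerns strategies that know the distribution; see Gaspers~\cite{Gas26} for a recent discussion in the context of exponential-time algorithms.

We go beyond these results in three ways.
First, we determine the optimal constants, and exactly when they can be attained obliviously.
Second, Theorem~\ref{thm:concave} needs no smoothness and leaves no case undecided.
For example, $\phi(t)=2-(2+\ln t)/t$ meets neither of Scaman's conditions, and it fails (c).
Third, the bound $h\ln h$ can be smaller than both $\ell\log\ell$ and~\eqref{eq:scaman} by a logarithmic factor.
To see this, let $\Pr(T=2^j)=2^{j-3m}$ for $m\le j\le2m$, and let $T=\infty$ otherwise.
Then $h=2^{3m}/(m+1)$, so $h\ln h=O(2^{3m})$.
Every finite quantile has $Q(u)\ge2^m$, $u\le2^{1-m}$ and $Q(u)/u\ge2^{3m-1}$, so both earlier bounds are $\Omega(m2^{3m})$.
On other distributions~\eqref{eq:scaman} is smaller than $h\ln h$, and interleaving the two strategies achieves the better of the two up to a constant.

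The random schedules behind Theorem~\ref{thm:main} have appeared in other contexts.
Ku\'smierz and Toyoizumi~\cite{KT19} studied restarts in continuous time at a rate proportional to $1/t$, and solved the resulting renewal equation.
The case $p=0$ of Lemma~\ref{lem:identity} is a discrete version of their computation, and its continuous analogue can be derived from their Equation~(16).
They do not relate the rule to the geometric mean or prove it worst-case optimal.
For $p=0$ our sequence of restarts is the Feller coupling~\cite{ABT03}.
For $p<0$ it is the self-similar arrangement of the Ewens--Pitman partition studied by Gnedin and Pitman~\cite{GP05}, and the generating function in Lemma~\ref{lem:identity} is a form of Pitman's sampling formula~\cite{Pit06}.
Our contribution here is that this sequence is an exactly optimal restart strategy. The proofs below do not rely on these works.

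\subsection{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$, $H_n$ for $\sum_{j=1}^n1/j$, and $(a)_n$ for $a(a+1)\cdots(a+n-1)$.
The time $T$ takes values in $\{1,2,\ldots\}\cup\{\infty\}$, and monotone functions are extended to $\infty$ by their limits.
Throughout, $S(k):=\Pr(T>k)$, and $\xi$ is an exponential random variable with mean $1$.

As in~\cite{LSZ93,Sca23}, $\A$ is a black box and only its steps are charged.
A strategy learns nothing before some run halts.
It is therefore a random \emph{schedule}, independent of the runs, that specifies which run is advanced at each step.
If run $i$ receives $n_i$ of the first $n$ steps of the schedule, then
\begin{equation}\label{eq:survival}
\Pr(R>n)=\E\Big[\prod_iS(n_i)\Big].
\end{equation}

For an admissible $\phi$, the increments $d_k$ are positive and nonincreasing, and
\begin{equation}\label{eq:phi}
\E[\phi(T)]=\phi(1)+\sum_{k\ge1}d_kS(k).
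\end{equation}
Since $\Pr(G_L>k)=(1-1/L)^k$, the value $\E[\phi(G_L)]$ increases continuously and strictly from $\phi(1)$ to $\phi(\infty)$ as $L$ goes from $1$ to $\infty$.
Hence $L_\phi(T)\in[1,\infty]$ is well defined.

Our identities involve a discrete version of the power means.

\begin{definition}[Discrete means]
For $a>-1$ let $\pi_a(t):=\prod_{j=1}^{t-1}(1+a/j)$.
We set $\Md_a(T):=\E[\pi_a(T)]^{1/a}$ for $a\ne0$, and $\Md_0(T):=e^{\E[H_{T-1}]}$.
\end{definition}

We have $\pi_a(k+1)-\pi_a(k)=a\,\pi_a(k)/k=(a)_k/k!$, and therefore
\begin{equation}\label{eq:tails}
\E[\pi_a(T)]=1+a\sum_{k\ge1}\frac{\pi_a(k)}{k}S(k)=\sum_{k\ge0}\frac{(a)_k}{k!}S(k),
\qquad
\E[H_{T-1}]=\sum_{k\ge1}\frac{S(k)}{k}.
\end{equation}

\begin{claim}\label{clm:means}
Let $a>-1$.
\begin{enumerate}
\item $\Md_a(T)\le c_aM_a(T)$ if $a\le1$, and $\Md_a(T)\ge c_aM_a(T)$ if $a\ge1$.
\item $\Md_a(G_L)=L$.
\item $M_a(G_L)/L\to1/c_a$ as $L\to\infty$.
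\end{enumerate}
\end{claim}
\begin{proof}
$(1)$ Let $Y$ be the sum of $T$ independent copies of $\xi$.
The moments of the Gamma distribution give $\E[Y^a\mid T]=\Gamma(T+a)/\Gamma(T)=\Gamma(1+a)\pi_a(T)$ and $\E[\ln Y\mid T]=H_{T-1}-\gamma$.
Thus $\Md_a(T)=c_aM_a(Y)$.
As $\E[Y\mid T]=T$, the conditional Jensen inequality gives $M_a(Y)\le M_a(T)$ for $a\le1$, and the reverse for $a\ge1$.

$(2)$ With $z=1-1/L$, the two expectations in~\eqref{eq:tails} are $(1-z)^{-a}=L^a$ and $-\ln(1-z)=\ln L$.

$(3)$ Let $\lambda=-\ln(1-1/L)$, so that $\lambda L\to1$.
We may take $G_L=\lceil\xi/\lambda\rceil$, and then $\xi\le\lambda G_L\le\xi+\lambda$.
By dominated convergence, $M_a(\lambda G_L)\to M_a(\xi)=1/c_a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We start with the upper bound for $p=0$ and $q=1$, whose proof takes a few lines.

\begin{algorithm}[H]
\caption{}\label{alg:simple}
\begin{algorithmic}[1]
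\Require{$\A$.}
\For{$n=1$ to $\infty$}
\State Execute one step of the current run of $\A$, and \Return if it halts.
\State With probability $\frac1{n+1}$, replace the current run by a fresh one.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Algorithm~\ref{alg:simple} satisfies $\E[R]=\Md_0(T)\le e^{\gamma}e^{\E[\ln T]}$.
\end{lemma}
\begin{proof}
Let $u_n:=\Pr(R>n)$.
For $1\le j\le n$, the run scheduled at step $n$ begins at step $j$ with probability $\frac1j\prod_{i=j+1}^n(1-\frac1i)=\frac1n$.
This event is independent of the event $R>j-1$.
Summing over $k=n-j+1$ gives $nu_n=\sum_{k=1}^nS(k)u_{n-k}$.
So $U(z):=\sum_{n\ge0}u_nz^n$ satisfies $U'(z)=U(z)\sum_{k\ge1}S(k)z^{k-1}$ and $U(0)=1$, and hence
\[
U(z)=\exp\Big(\sum_{k\ge1}\frac{S(k)}kz^k\Big).
\]
Let $z\uparrow1$, and apply~\eqref{eq:tails} and Claim~\ref{clm:means}.
\end{proof}

\subsection{The best constant when the distribution of $T$ is known}

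The lower bound rests on the familiar fact that restarts have no effect on a memoryless algorithm.

\begin{lemma}\label{lem:geometric}
If $T$ is distributed as $G_L$, then so is $R$, for every strategy.
\end{lemma}
\begin{proof}
The product in~\eqref{eq:survival} equals $(1-1/L)^n$, whatever the schedule.
\end{proof}

By Claim~\ref{clm:means}, for $T=G_L$ every strategy has $M_q(R)/M_p(T)\to c_p/c_q$ as $L\to\infty$.
This proves the optimality statement of Theorem~\ref{thm:main}.

We next show that, for the expected time, the geometric distribution is exactly the worst one with a given value of $\E[\phi(T)]$.

\begin{algorithm}[H]
\caption{}\label{alg:known}
\begin{algorithmic}[1]
\Require{$\A$, an admissible $\phi$, a real $L\ge1$.}
\State Let $z=1-1/L$, and let $v_k=\sum_{j\ge0}z^jd_{k+j}$ for $k\ge1$.
\Repeat
\State Draw $\tau\in\{1,2,\ldots\}\cup\{\infty\}$ with $\Pr(\tau\ge k)=v_k/v_1$.
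\State Execute a fresh run of $\A$ for at most $\tau$ steps.
\Until{a run halts.}
\end{algorithmic}
\end{algorithm}

The sequence $v_k$ is positive and nonincreasing because $d_k$ is, so $\tau$ is well defined.

\begin{lemma}\label{lem:known}
If $L\ge L_\phi(T)$, then Algorithm~\ref{alg:known} satisfies $\E[R]\le L$.
\end{lemma}
\begin{proof}
The expected cost $C$ and the success probability $P$ of one iteration are
\[
C=\frac1{v_1}\sum_{k\ge1}v_kS(k-1),\qquad P=\frac1{v_1}\sum_{k\ge1}v_k\big(S(k-1)-S(k)\big).
\]
We have $v_{k+1}\le v_k\le Ld_k$, and $\sum_kd_kS(k)$ is finite by~\eqref{eq:phi}, so all the series here converge absolutely.
Using $v_k-zv_{k+1}=d_k$ and $zv_1=\sum_{k\ge1}d_kz^k$, we get
\begin{align*}
v_1\Big(P-\frac CL\Big)&=\sum_{k\ge1}v_k\big(zS(k-1)-S(k)\big)
=zv_1-\sum_{k\ge1}(v_k-zv_{k+1})S(k)\\
&=\sum_{k\ge1}d_kz^k-\sum_{k\ge1}d_kS(k)=\E[\phi(G_L)]-\E[\phi(T)]\ge0.
\end{align*}
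The iterations are independent, so $\E[R]=\sum_{i\ge0}(1-P)^iC=C/P\le L$.
\end{proof}

\begin{corollary}\label{cor:known}
Let $-1<p\le1$. If the distribution of $T$ is known, the best constant $C$ in $\E[R]\le C\cdot M_p(T)$ is $c_p$.
\end{corollary}
\begin{proof}
Let $\phi$ be piecewise linear with increments $d_k=\pi_p(k)/k$.
It is admissible, as $d_{k+1}/d_k=(k+p)/(k+1)\le1$.
By~\eqref{eq:phi} and~\eqref{eq:tails}, $\Md_p(T)$ is determined by $\E[\phi(T)]$.
Claim~\ref{clm:means} thus gives $L_\phi(T)=\Md_p(T)\le c_pM_p(T)$, and Lemma~\ref{lem:known} gives the upper bound.
The lower bound follows from Lemma~\ref{lem:geometric} and Claim~\ref{clm:means}.
\end{proof}

\subsection{The same constant when the distribution of $T$ is unknown}

Algorithm~\ref{alg:known} has to be given $L$, and searching for $L$ by doubling loses a constant factor.
Algorithm~\ref{alg:simple} loses nothing, but it starts only about $\ln n$ runs in its first $n$ steps, which is too few when most runs never halt.
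We therefore add a second reason to restart, which depends on the age of the current run.

\begin{algorithm}[H]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Require{$\A$, $p\in(-1,0]$, $q>0$.}
\For{$n=1$ to $\infty$}
\State Execute one step of the current run of $\A$, and \Return if it halts.
\State Let $k$ be the number of steps that the current run has made.
\State Keep the run with probability $\frac{n}{n+q}\cdot\frac{k+p}{k}$. Otherwise replace it by a fresh one.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:identity}
For every distribution of $T$, Algorithm~\ref{alg:main} satisfies $\Md_q(R)=\Md_p(T)$.
\end{lemma}
\begin{proof}
For $n\ge1$ let $b_n$ be the probability that $R>n$ and the run is replaced after step $n$, and let $b_0:=1$.
Put
\[
\beta_n:=\pi_q(n+1)\,b_n,\qquad w_k:=\frac{\pi_p(k)}{k}S(k).
\]
For $1\le k\le n$, let $u_{n,k}$ be the probability that $R>n$ and step $n$ is the $k$-th step of its run.
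This event requires that a fresh run begins after $n-k$ unsuccessful steps, is kept $k-1$ times, and does not halt within $k$ steps. Hence
\[
u_{n,k}=b_{n-k}\,S(k)\prod_{j=1}^{k-1}\frac{n-k+j}{n-k+j+q}\cdot\frac{j+p}{j}
=b_{n-k}\,S(k)\,\frac{\pi_q(n-k+1)}{\pi_q(n)}\,\pi_p(k)
=\frac{k\,w_k\,\beta_{n-k}}{\pi_q(n)}.
\]
Summing over $k$ gives
\begin{equation}\label{eq:rec1}
\pi_q(n)\Pr(R>n)=\sum_{k=1}^nk\,w_k\,\beta_{n-k}.
\end{equation}
Given the same event, the run is replaced after step $n$ with probability $1-\frac{n(k+p)}{(n+q)k}=\frac{qk-pn}{(n+q)k}$.
We multiply $u_{n,k}$ by this probability, sum over $k$, and use $\pi_q(n+1)=\frac{n+q}{n}\pi_q(n)$ to get
\begin{equation}\label{eq:rec2}
n\beta_n=\sum_{k=1}^n(qk-pn)\,w_k\,\beta_{n-k}.
\end{equation}

Define the power series
\[
B(z):=\sum_{n\ge0}\beta_nz^n,\qquad W(z):=\sum_{k\ge1}w_kz^k,\qquad U(z):=\sum_{n\ge0}\frac{(q)_n}{n!}\Pr(R>n)z^n.
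\]
Their coefficients are nonnegative and polynomially bounded, so they converge on $[0,1)$. On this interval $B\ge1$ and $U\ge1$.
Since $n\,(q)_n/n!=q\,\pi_q(n)$, Equations~\eqref{eq:rec1} and~\eqref{eq:rec2} say that
\[
U'=qW'B,\qquad B'=qW'B-p\,(WB)'.
\]
Thus $U$ and $(1+pW)B$ have the same derivative. Both equal $1$ at $z=0$, so $U=(1+pW)B$.
In particular $1+pW>0$, and
\[
\frac{U'}{U}=\frac{qW'}{1+pW}.
\]
It follows that $U^{1/q}=(1+pW)^{1/p}$ if $p<0$, and $U^{1/q}=e^{W}$ if $p=0$.
Now let $z\uparrow1$.
By~\eqref{eq:tails} and monotone convergence, the left side tends to $\Md_q(R)$ and the right side tends to $\Md_p(T)$, whether or not these are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{clm:means} and Lemma~\ref{lem:identity}, Algorithm~\ref{alg:main} satisfies
\[
c_qM_q(R)\le\Md_q(R)=\Md_p(T)\le c_pM_p(T).
\]
Optimality was shown after Lemma~\ref{lem:geometric}.
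\end{proof}

\section{Proofs of Theorems~\ref{thm:harmonic}, \ref{thm:positive} and~\ref{thm:concave}}

\subsection{The harmonic mean}

A run truncated at a random threshold $\tau$ with $\Pr(\tau\ge k)=1/k$ succeeds with probability exactly $1/h$.
Such a threshold has infinite mean, so we cap it.
The $i$-th cap is $f(i):=\lceil i\ln^2(i+2)\rceil$, chosen so that $\sum_i1/f(i)<\infty$ while $H_{f(i)}=(1+o(1))\ln i$.

\begin{algorithm}[H]
\caption{}\label{alg:harmonic}
\begin{algorithmic}[1]
\Require{$\A$.}
\For{$i=1$ to $\infty$}
\State Draw an integer $\tau$ with $\Pr(\tau\ge k)=1/k$ for all $k\ge1$.
\State Execute a fresh run of $\A$ for at most $\min(\tau,f(i))$ steps, and \Return if it halts.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:harmup}
Algorithm~\ref{alg:harmonic} satisfies both upper bounds of Theorem~\ref{thm:harmonic}.
\end{lemma}
\begin{proof}
Iteration $i$, if reached, has expected cost at most $H_{f(i)}$.
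It succeeds with probability
\[
\E\big[T^{-1}\mathbf{1}_{T\le f(i)}\big]\ge\frac1h-\min\Big(\frac1h,\frac1{f(i)}\Big).
\]
Let $\varepsilon(h):=\sum_{i\ge1}\min(1/h,1/f(i))$.
This function is bounded, and by dominated convergence it tends to $0$ as $h\to\infty$.
Iteration $i$ is reached with probability at most $e^{\varepsilon(h)}e^{-(i-1)/h}$.

Fix $\eta>0$, and choose $C_\eta\ge0$ with $H_{f(i)}\le(1+\eta)\ln i+C_\eta$ for all $i$.
Let $L:=1/(1-e^{-1/h})\le h+1$, so that $e^{-(i-1)/h}=L\Pr(G_L=i)$.
Since $\E[\ln G_L]\le\ln L$, we obtain
\begin{equation}\label{eq:harm}
\E[R]\le e^{\varepsilon(h)}L\cdot\E\big[H_{f(G_L)}\big]\le e^{\varepsilon(h)}(h+1)\big((1+\eta)\ln(h+1)+C_\eta\big).
\end{equation}
As $\eta$ is arbitrary, the first bound follows.

For every $t$, the variable $\min(T,t)$ is nondecreasing in $T$ and $1/T$ is decreasing in $T$.
Chebyshev's association inequality gives $\Pr(T\le t)\le\E[\min(T,t)/T]\le\E[\min(T,t)]/h$, and so $h\le\ell$.
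The right side of~\eqref{eq:harm} is bounded when $h$ is bounded, so the second bound follows from the first.
\end{proof}

\begin{lemma}\label{lem:harmlow}
For $T=G_L$, every strategy has $\E[R]=(1+o(1))\,h\ln h$ as $L\to\infty$.
Moreover, for every oblivious strategy and every large $L$, there is a distribution with $\ell=L$ and $\E[R]\ge(1-o(1))\,L\ln L$.
\end{lemma}
\begin{proof}
The harmonic mean of $G_L$ is $h=(L-1)/\ln L$, so the first statement follows from Lemma~\ref{lem:geometric}.

For the second we average over two-point distributions, as in~\cite{LSZ93}.
Let $m:=\lfloor L/\ln L\rfloor$.
For $1\le t\le m$, let $T_t$ equal $t$ with probability $t/L$ and $\infty$ otherwise. Each $T_t$ has $\ell=L$.
Fix a schedule and a time $n$, and let $N_t$ be the number of runs that receive at least $t$ of the first $n$ steps.
Then $\sum_tN_t\le n$.
For $T=T_t$, the probability that $R>n$ is
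\[
\Big(1-\frac tL\Big)^{N_t}\ge\exp\Big(-\frac{tN_t}{L-m}\Big).
\]
Choose $t$ with probability $1/(tH_m)$.
By Jensen's inequality, the average of the right side is at least $\exp\big(-\frac{n}{(L-m)H_m}\big)$.
We sum over $n\ge0$ and average over the schedule.
This shows that some $t$ has $\E[R]\ge(L-m)H_m=(1-o(1))L\ln L$.
\end{proof}

Lemmas~\ref{lem:harmup} and~\ref{lem:harmlow} prove Theorem~\ref{thm:harmonic}.

\subsection{Positive exponents}

The first statement of Theorem~\ref{thm:positive} is contained in Corollary~\ref{cor:known}.
When $p=1/m$, we divide the time among $m$ runs according to a P\'olya urn.

\begin{algorithm}[H]
\caption{}\label{alg:urn}
\begin{algorithmic}[1]
\Require{$\A$, an integer $m\ge1$.}
\State Prepare $m$ independent runs of $\A$, and set $n_1=\cdots=n_m=0$.
\For{$n=0$ to $\infty$}
\State Choose $i\in\{1,\ldots,m\}$ with probability $(n_i+\frac1m)/(n+1)$.
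\State Execute one step of run $i$, increase $n_i$ by one, and \Return if the run halts.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:urn}
For $p=1/m$, Algorithm~\ref{alg:urn} satisfies $\E[R]=\Md_p(T)\le c_pM_p(T)$.
\end{lemma}
\begin{proof}
A sequence of $n$ choices in which $i$ appears $n_i$ times has probability $\frac1{n!}\prod_i(p)_{n_i}$, and there are $n!/\prod_in_i!$ such sequences.
By~\eqref{eq:survival} and~\eqref{eq:tails},
\[
\E[R]=\sum_{n_1,\ldots,n_m\ge0}\ \prod_{i=1}^m\frac{(p)_{n_i}}{n_i!}S(n_i)=\E[\pi_p(T)]^m=\Md_p(T).
\]
The inequality is part of Claim~\ref{clm:means}.
\end{proof}

For the remaining $p$ we test a strategy on two distributions.
The first shows that a nearly optimal strategy has, on average, not much more than $1/p$ long runs.
The second shows that it almost always has at least $1/p$ long runs.
Since the number of long runs is an integer, these requirements conflict.

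\begin{lemma}\label{lem:gap}
Let $0<p<1$, where $1/p$ is not an integer.
There is $K_p>1$ such that, if an oblivious strategy satisfies $\E[R]\le Kc_pM_p(T)$ for all $T$, then $K\ge K_p$.
\end{lemma}
\begin{proof}
We may assume that $K\le2$.
Let $m:=\lfloor1/p\rfloor$, so that $mp<1<(m+1)p$.
Fix $x\in(0,1)$, depending only on $p$, so small that
\[
\delta:=2c_p\,2^{1/p}x^{1-mp}\qquad\text{satisfies}\qquad(m+1)(1-\delta)>\frac1p.
\]
Let $L\to\infty$, and put $z:=1-1/L$ and $r:=\lceil xL\rceil$.
Let $\nu$ be independent of the schedule, with $\Pr(\nu=n)=z^n/L$ for $n\ge0$.
Let $N$ be the number of runs that receive at least $r$ of the first $\nu$ steps of the schedule.
The strategy is oblivious, so the distribution of $N$ does not depend on $T$.

First take $T=r+G_L$, for which $S(k)=z^{k-\min(k,r)}$.
As $z^{-r}\ge e^x$, summing~\eqref{eq:survival} over $n$ gives
\[
\E[R]\ge L\cdot\E\big[e^{xN}\big]\ge L\,e^{x\E[N]}.
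\]
As in Claim~\ref{clm:means}, $M_p(T)/L\to M_p(x+\xi)$.
Also $\E[(x+\xi)^p]=e^x\int_x^\infty u^pe^{-u}\,\mathrm{d}u\le e^x\,\Gamma(1+p)$, that is, $c_pM_p(x+\xi)\le e^{x/p}$.
Therefore
\begin{equation}\label{eq:few}
e^{x\E[N]}\le Ke^{x/p}+o(1).
\end{equation}

Next let $s:=x^p$, and let $T$ be $G_L$ with probability $s$ and $\min(G_L,r)$ otherwise.
Then $S(k)=z^k$ for $k<r$, and $S(k)=sz^k$ for $k\ge r$.
Hence~\eqref{eq:survival} gives $\E[R]=L\cdot\E[s^N]$.
Moreover $\E[T^p]\le sL^p+r^p$, so $M_p(T)/L\le2^{1/p}x+o(1)$.
It follows that
\[
\Pr(N\le m)\le s^{-m}\,\E[s^N]\le x^{-mp}\,Kc_p\,2^{1/p}x+o(1)\le\delta+o(1).
\]
Thus $\E[N]\ge(m+1)(1-\delta)-o(1)$.
Substituting this in~\eqref{eq:few} and passing to the limit, we get
\[
\ln K\ge x\Big((m+1)(1-\delta)-\frac1p\Big).
\]
The right side is positive and depends only on $p$.
\end{proof}

Lemmas~\ref{lem:urn} and~\ref{lem:gap} complete the proof of Theorem~\ref{thm:positive}.

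\subsection{General concave functions}

\begin{lemma}\label{lem:doubling}
For every admissible $\phi$ there is an oblivious restart strategy with $\E[R]\le24\,L_\phi(T)$.
\end{lemma}
\begin{proof}
In phase $j=0,1,2,\ldots$, start Algorithm~\ref{alg:known} afresh with $L=2^j$, and stop it after $4\cdot2^j$ steps.
Assume that $L_\phi(T)$ is finite, and let $J:=\lceil\log L_\phi(T)\rceil$.
By Lemma~\ref{lem:known} and Markov's inequality, each phase $j\ge J$ fails with probability at most $\frac14$.
Hence
\[
\E[R]\le4\cdot2^J+\sum_{i\ge0}4^{-i}\cdot4\cdot2^{J+i}=12\cdot2^J\le24\,L_\phi(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
The upper bound is Lemma~\ref{lem:doubling}.
For $L=L_\phi(T)$ we have $\E[\phi(G_L)]=\E[\phi(T)]$, and on $G_L$ every strategy takes expected time $L$ by Lemma~\ref{lem:geometric}.
This gives the lower bound.
Clearly (a) implies (b), and (d) implies (a) by Theorem~\ref{thm:main}.

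\emph{(b) implies (c).}
Let $K\ge1$ be the constant in (b). Fix $n\ge1$, and put $L:=Kn$ and $z:=1-1/L$.
By Lemma~\ref{lem:geometric} we have $L\le K\cdot M_\phi(G_L)$, that is, $\phi(n)\le\E[\phi(G_L)]$.
By~\eqref{eq:phi}, this gives
\[
\sum_{k<n}d_k(1-z^k)\le\sum_{k\ge n}d_kz^k\le Ld_n.
\]
For $k\le L$ we have $1-z^k\ge1-e^{-k/L}\ge k/(2L)$.
Hence $\sum_{k<n}k\,d_k\le2K^2n^2d_n$, and (c) follows.

\emph{(c) implies (d).}
Let $D_n:=\sum_{k\le n}k\,d_k$, and choose $K\ge2$ with $D_n\le Kn^2d_n$ for all $n$.
We prove (d) for $p:=-1+1/K\in(-1,-\frac12]$.
Since $D_j-D_{j-1}=jd_j\ge D_j/(Kj)$, for all $1\le k\le N$ we have
\[
D_k\le D_N\prod_{j=k+1}^N\Big(1-\frac1{Kj}\Big)\le D_N\Big(\frac{k+1}{N+1}\Big)^{1/K}\le2D_N\Big(\frac kN\Big)^{1+p}.
\]
The increments are nonincreasing, so $D_k\ge k^2d_k/2$. Therefore
\begin{equation}\label{eq:dk}
d_k\le4D_N\,N^{-1-p}\,k^{p-1}\qquad(1\le k\le N).
\end{equation}

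Assume that $M_\phi(T)$ is finite, and let $n:=\lceil M_\phi(T)\rceil$ and $N:=2n$.
As $\E[\phi(T)]\le\phi(n)$,
\[
\sum_{k<N}d_k\Pr(T\le k)=\phi(N)-\E[\phi(\min(T,N))]\ge\phi(2n)-\phi(n)\ge n\,d_N\ge\frac{D_N}{2KN}.
\]
On the other hand, $\sum_{k\ge t}k^{p-1}\le t^{p-1}+t^p/|p|\le3t^p$ for every integer $t\ge1$.
By~\eqref{eq:dk}, the leftmost sum is thus at most $12D_NN^{-1-p}\,\E[T^p]$.
Comparing the two estimates gives $\E[T^p]\ge N^p/(24K)$, and so
\[
M_p(T)\le(24K)^2N\le4\,(24K)^2M_\phi(T).\qedhere
\]
\end{proof}

\section{Conclusions and Open Problems}

Among all algorithms with a given value of $\E[\phi(T)]$, the memoryless one is the hardest to speed up.
An oblivious strategy matches the resulting bound within a factor of $24$ for every admissible $\phi$.
For the power means with $-1<p\le1$, it matches the optimal constant exactly when $p\le0$ or $1/p$ is an integer.

Zamir~\cite{Zam23} asked which measures of the spread of $X$ lead to faster algorithms.
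For $0<\alpha<1$, Theorem~\ref{thm:main} gives
\[
\ln\E[R]\le\E[X]-\frac1\alpha\ln\E\big[e^{-\alpha(X-\E[X])}\big]+\frac1\alpha\ln\Gamma(1-\alpha).
\]
So the cumulant generating function of $X$ is one such measure, as can also be deduced from~\cite{Sca23}, and the additive term above is the best possible.

\subsection{Constants that remain unknown}

We do not know the best oblivious constant for $0<p<1$ when $1/p$ is not an integer; Lemma~\ref{lem:gap} only shows that it exceeds $c_p$.
The same lemma, applied with the function $\phi$ of Corollary~\ref{cor:known}, shows that the factor $24$ in Theorem~\ref{thm:concave} cannot be replaced by $1$. What is the smallest factor that works for all $\phi$?
Finally, our strategies use random thresholds, whereas those of~\cite{LSZ93,Zam23} are deterministic.
How close to $e^\gamma$ can a deterministic sequence of thresholds come?

\end{document}
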